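\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\tr{(\mathbf{tr})}
\def\ldep{(\mathbf{ldep})}
\def\rdep{(\mathbf{rdep})}
\def\uac{(\mathbf{UAC})}
\def\ubc{(\mathbf{UBC})}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\codepth}{\operatorname{codepth}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
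\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lt}{\otimes^{L}}

\begin{document}
\title[The depth formula over monomial curves and local rings]{On the depth formula over monomial curves and over arbitrary local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit numerical semigroup ring $R$ with a module $L$ such that $\Ext^{>0}_R(L,R)=0$ but $L$ is not totally reflexive. Over this ring both inequalities in the depth formula fail, and for complexes the error takes every integer value. We also give a Gorenstein numerical semigroup ring that is not AB. Over an arbitrary local ring of positive depth, we prove that each inequality for Tor-independent modules is equivalent to its derived form and to a bound on the last nonvanishing Ext of complexes. Finally, we show that the depth formula cannot be tested by the vanishing of Ext between maximal Cohen-Macaulay modules when there is no canonical module. These results answer two questions of Kimura, Lyle and Soto Levins and part of a third.
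\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring. Finitely generated $R$-modules $M$ and $N$ are \emph{Tor-independent} if $\Tor^R_{>0}(M,N)=0$. The depth formula for such a pair is the equality
\[\depth_R(M\otimes_RN)+\depth(R)=\depth_R(M)+\depth_R(N).\]
Auslander proved it when one of the modules has finite projective dimension \cite{Au61}. It was extended to complete intersections by Huneke-Wiegand \cite{HW94}, to modules of finite complete intersection dimension by Iyengar \cite{Iy99}, and to AB rings by Christensen-Jorgensen \cite{CJ15}. Kimura-Lyle-Otake-Takahashi showed that it can fail \cite{KLOT}.

Kimura-Lyle-Soto Levins \cite{KLS} separated the formula into the inequality $\ge$, called $\ldep$, and the inequality $\le$, called $\rdep$. Over Cohen-Macaulay (CM) rings of positive dimension they identified $\ldep$ with a sharp form of the uniform Auslander condition $\uac$. They also showed that either inequality implies the condition $\tr$, which says that $\Ext^{>0}_R(M,R)=0$ forces $M$ to be totally reflexive. The domains that fail these conditions in \cite{KLOT,KLS} come from the realization theorems of Lech and Heitmann and are not excellent. This leaves two basic problems: whether the formula holds over the singularities that occur in geometry, and what governs it over rings that are not CM.

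The first problem is made precise in \cite[Question 7.3]{KLS}. Its three parts ask for a positively graded generically Gorenstein algebra failing $\ldep$ or $\rdep$, for a numerical semigroup ring failing $\ldep$ or $\rdep$, and for a numerical semigroup ring failing $\tr$. Our main theorem answers all three. To state it, we measure the error in the depth formula for complexes by
\[\delta_R(X,Y):=\depth_R(X)+\depth_R(Y)-\depth(R)-\depth_R(X\lt_RY).\]

\begin{theorem}\label{curveintro}
Let $k$ be a field that is not algebraic over a finite field, and set
\begin{align*}
H_8&:=\langle 8,17,26,27,30\rangle,\\
H_{16}&:=\langle 16,34,52,54,55,60,67,73\rangle,\\
H_{18}&:=\langle 18,73,112,114,115,117,118,128,137,140\rangle.
\end{align*}
\begin{enumerate}
\item[$(1)$] The ring $R=k[\![H_{18}]\!]$ satisfies none of $\tr$, $\ldep$, $\rdep$ and $\uac$. Every integer is equal to $\delta_R(X,Y)$ for some complexes $X,Y$ such that $X$, $Y$ and $X\lt_RY$ have homology of finite length.
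\item[$(2)$] The rings $k[\![H_8]\!]$ and $k[\![H_{16}]\!]$ satisfy neither $\ldep$ nor $\uac$. The second is Gorenstein, and so it is a Gorenstein domain that is not AB.
\end{enumerate}
The same statements hold for the graded domains $k[H_i]$, localized at their homogeneous maximal ideals.
\end{theorem}

The closest earlier examples are the Artinian rings of Jorgensen-\c{S}ega \cite{JS04,JS06}. Like them, and following Gasharov-Peeva \cite{GP90}, we use a complex of $2\times2$ matrices whose entries involve the powers of a scalar $\alpha$. In those papers $\alpha$ also occurs in the equations of the ring. That is not possible for a semigroup ring, whose structure constants in the monomial basis are $0$ and $1$. Our construction puts $\alpha$ in the module alone.

The second problem is raised in \cite[Question 7.5]{KLS}. We write $q_R(X,Y)$ and $b_R(X,Y)$ for the suprema of the degrees in which $\Tor^R(X,Y)$ and $\Ext_R(X,Y)$ are nonzero. We call a module a \emph{bundle} if it is locally free on the punctured spectrum.

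\begin{theorem}\label{ldepintro}
Let $R$ be any local ring and set $t:=\depth(R)$. Consider the following conditions:
\begin{enumerate}
\item[$(1)$] $R$ satisfies derived $\ldep$.
\item[$(2)$] For nonzero complexes $X,Y$ with finitely generated homology and $b_R(X,Y)<\infty$, one has $b_R(X,Y)\le\codepth_R(X)+b_R(R,Y)$.
\item[$(3)$] For bundles $M,N$ with $q_R(M,N)<\infty$, one has $q_R(M,N)\le t$.
\item[$(4)$] $R$ satisfies $\ldep$.
\item[$(5)$] For Tor-independent bundles $M,N$ with $\depth_R(M)>0$ and $\depth_R(N)=t$, one has $\depth_R(M\otimes_RN)>0$.
\end{enumerate}
Then $(1)\iff(2)\iff(3)\Rightarrow(4)\Rightarrow(5)$. If $t>0$, all five are equivalent.
\end{theorem}

\begin{theorem}\label{rdepintro}
Let $R$ be any local ring and set $t:=\depth(R)$. Consider the following conditions:
\begin{enumerate}
\item[$(1)$] $R$ satisfies derived $\rdep$.
\item[$(2)$] For nonzero complexes $X,Y$ with finitely generated homology and $b_R(X,Y)<\infty$, one has $b_R(X,Y)\ge\codepth_R(X)+b_R(R,Y)$.
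\item[$(3)$] $R$ satisfies $\rdep$.
\item[$(4)$] For nonzero Tor-independent bundles $M,N$, one has $\depth_R(M)+\depth_R(N)\ge t$.
\end{enumerate}
Then $(1)\iff(2)\Rightarrow(3)\Rightarrow(4)$. If $t>0$, all four are equivalent.
\end{theorem}

In both theorems the equivalence $(1)\iff(2)$ was observed in \cite[Remark 5.11]{KLS}. The main new point is that the conditions for Tor-independent modules imply the derived ones. In \cite[Theorems 1.1 and 1.2]{KLS} this is proved only for CM rings.

Over a CM ring with a canonical module, derived $\ldep$ is also equivalent to the following condition on maximal Cohen-Macaulay (MCM) modules \cite[Theorem 1.1]{KLS}:
\[(*)\qquad\text{if $M,N$ are nonzero MCM modules and $b_R(M,N)<\infty$, then $b_R(M,N)=0$.}\]
In \cite[Question 7.4]{KLS} it is asked whether $(*)$ ascends to the completion, which would make the canonical module unnecessary.\footnote{The question refers to condition $(5)$ of that theorem, but the condition whose equivalence needs a canonical module is $(7)$, which is $(*)$.} We show that it does not.

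\begin{theorem}\label{mcmintro}
There is a one-dimensional local domain $R$ that satisfies $(*)$ but not $\ldep$, and whose completion does not satisfy $(*)$.
\end{theorem}

Two central questions of \cite{KLS} are not settled here. We do not know whether $\ldep$ implies $\rdep$. We also do not know whether condition $(2)$ of Theorem \ref{ldepintro} can be tested on modules when $R$ is not CM, so our answer to \cite[Question 7.5]{KLS} is partial.

The paper is organized as follows. Section \ref{background} fixes notation, and Section \ref{prelim} contains three lemmas on the invariant $\delta_R$. Theorems \ref{ldepintro} and \ref{rdepintro} are proved in Section \ref{general}, Theorem \ref{curveintro} in Section \ref{curves}, and Theorem \ref{mcmintro} in Section \ref{mcm}. Section \ref{questions} lists the questions that remain.

\section{Background and Notation}\label{background}

Throughout, $(R,\m,k)$ is a commutative Noetherian local ring and modules are finitely generated. Complexes are graded homologically, and $\Sigma$ denotes the suspension. We write $\mathsf D(R)$ for the derived category of complexes whose total homology is finitely generated, and we call a complex \emph{nonzero} if its homology is nonzero. For a complex $X$ we set
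\[\sup X:=\sup\{i\mid H_i(X)\ne0\},\qquad\depth_R(X):=\inf\{i\mid\Ext^i_R(k,X)\ne0\},\]
and $\codepth_R(X):=\depth(R)-\depth_R(X)$. Thus $\depth_R(\Sigma^jX)=\depth_R(X)-j$. The brutal truncations of $X$ are the subcomplex $X_{<j}$ and the quotient complex $X_{\ge j}$. Matlis duality is written $(-)^\vee$.

\begin{defn}
A \emph{bounded pair} is a pair $(X,Y)$ of nonzero complexes in $\mathsf D(R)$ such that $X\lt_RY$ has bounded homology. For such a pair, $\delta_R(X,Y)$ is an integer.
\end{defn}

\begin{defn}[\cite{KLS}]
The ring $R$ satisfies \emph{derived $\ldep$} if $\delta_R(X,Y)\le0$ for all bounded pairs, and \emph{derived $\rdep$} if $\delta_R(X,Y)\ge0$ for all bounded pairs. It satisfies $\ldep$, respectively $\rdep$, if the corresponding inequality holds for all pairs of nonzero Tor-independent modules.
\end{defn}

\begin{defn}
Let $b_R$ be the supremum of the finite values of $b_R(M,N)$, where $M$ and $N$ are modules. The ring $R$ satisfies $\uac$ if $b_R<\infty$, and it is \emph{AB} if in addition it is Gorenstein. It satisfies $\ubc$ if $b_R(M,N)\ge\codepth_R(M)$ for all nonzero modules with $b_R(M,N)<\infty$. A module $M$ is \emph{totally reflexive} if it is reflexive and $\Ext^{>0}_R(M,R)=0=\Ext^{>0}_R(\Hom_R(M,R),R)$.
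\end{defn}

We use the following standard facts about complexes in $\mathsf D(R)$; see \cite{Iy99}.
\begin{enumerate}
\item[(D1)] In an exact triangle $U\to V\to W\to\Sigma U$, one has $\depth_R(V)\ge\min\{\depth_R(U),\depth_R(W)\}$. If $\depth_R(U)\le\depth_R(W)$, then $\depth_R(V)=\depth_R(U)$.
\item[(D2)] If $X$ is nonzero and $H_{\sup X}(X)$ has finite length, then $\depth_R(X)=-\sup X$.
\item[(D3)] If $K$ is the Koszul complex on $n$ generators of $\m$, then $K\otimes_RX$ has homology of finite length and $\depth_R(K\otimes_RX)=\depth_R(X)-n$.
\item[(D4)] If $P$ is a bounded complex of free modules concentrated in degrees $\le0$, then $\depth_R(P\otimes_RY)\ge\depth_R(Y)$.
\end{enumerate}
Fact (D1) follows from the long exact sequence for $\Ext_R(k,-)$, and (D4) follows from (D1) by induction on the length of $P$.

By (D2), a bounded pair of complexes with homology of finite length satisfies
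\begin{equation}\label{fl}
\delta_R(X,Y)=\sup(X\lt_RY)-\sup X-\sup Y-\depth(R).
\end{equation}
If $M$ is a bundle, then $\Tor^R_i(M,N)$ has finite length for $i>0$. Hence (D2) also gives the following.
\begin{enumerate}
\item[(D5)] Let $(M,N)$ be a bounded pair of modules with $M$ a bundle. If $\depth_R(M\lt_RN)\ge0$, then $M$ and $N$ are Tor-independent. Otherwise $q_R(M,N)=-\depth_R(M\lt_RN)$.
\end{enumerate}

\section{Preliminary Results}\label{prelim}

We call a nonzero complex $X\in\mathsf D(R)$ \emph{normalized} if its homology has finite length and $\sup X=0$. Such a complex has depth zero.

\begin{lem}\label{normalize}
Every value of $\delta_R$ is attained on a bounded pair of normalized complexes. Moreover, the values of $\delta_R$ are exactly the integers
\[b_R(X,Y)-\codepth_R(X)-b_R(R,Y),\]
where $X,Y\in\mathsf D(R)$ are nonzero and $b_R(X,Y)<\infty$.
\end{lem}

\begin{proof}
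Let $K$ be as in (D3). The value $\delta_R(X,Y)$ does not change when either argument is shifted or tensored with $K$. This proves the first assertion.

For the second, note that $\RHom_R(X,K\otimes_RY)\simeq K\otimes_R\RHom_R(X,Y)$. When $b_R(X,Y)$ is finite, Nakayama's lemma therefore gives $b_R(X,K\otimes_RY)=b_R(X,Y)$, and likewise $b_R(R,K\otimes_RY)=b_R(R,Y)$. So it is enough to consider $Y$ with homology of finite length. These are the complexes $Y=Z^\vee$ where $Z$ has homology of finite length, and then $\RHom_R(X,Y)\simeq(X\lt_RZ)^\vee$. Thus $b_R(X,Y)$ is finite if and only if $(X,Z)$ is a bounded pair. In that case (D2) gives
\[b_R(X,Y)=-\depth_R(X\lt_RZ)\qquad\text{and}\qquad b_R(R,Y)=-\depth_R(Z).\]
So the integer in the statement equals $\delta_R(X,Z)$, and by the first assertion every value of $\delta_R$ has this form.
\end{proof}

Let $X$ be normalized, with minimal free resolution $F$. For $j\ge0$ set
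\[C_j(X):=\coker(F_{j+1}\to F_j).\]
The module $C_0(X)$ is used in \cite[Theorem 3.14]{KLS} to pass from complexes to modules. We let $j$ vary, in order to reach Tor-independent modules.

\begin{lem}\label{truncate}
Let $(X,Y)$ be a bounded pair with $X$ normalized, and let $j\ge0$. Then $C_j(X)$ is a bundle, $C_j(X)\lt_RY$ has bounded homology, and
\[\depth_R(C_j(X)\lt_RY)\ge\min\{\depth_R(X\lt_RY)+j,\ \depth_R(Y)\}.\]
Equality holds if $\depth_R(X\lt_RY)+j\le\depth_R(Y)$. In particular, $\depth_R(C_j(X))\ge\min\{j,\depth(R)\}$, with equality for $j\le\depth(R)$.
\end{lem}

\begin{proof}
For a prime $\p\ne\m$, the complex $F_\p$ is exact, bounded below and consists of free modules, so it is split exact. Hence $C_j(X)_\p$ is free.

Since $\sup X=0$, we have $F_{\ge j}\simeq\Sigma^jC_j(X)$. The sequence $0\to F_{<j}\to F\to F_{\ge j}\to0$ thus gives an exact triangle
\[\Sigma^{-j}X\to C_j(X)\to P\to\Sigma^{1-j}X,\]
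where $P:=\Sigma^{1-j}F_{<j}$ is a bounded complex of free modules in degrees $\le0$. Tensor this triangle with $Y$ and apply (D1) and (D4). The last assertion is the case $Y=R$.
\end{proof}

\begin{lem}\label{lift}
Let $x\in\m$ be a nonzerodivisor and set $A:=R/(x)$. Let $(X,Y)$ be a bounded pair over $A$ of complexes with homology of finite length. Then $(X,Y)$ is a bounded pair over $R$, and
\[q_R(X,Y)=q_A(X,Y)+1,\qquad\delta_R(X,Y)=\delta_A(X,Y).\]
\end{lem}

\begin{proof}
Set $Z:=X\lt_AY$. The change of rings triangle $\Sigma Z\to X\lt_RY\to Z\to\Sigma^2Z$ (see \cite[Lemma 4.2]{KLS}) shows that $X\lt_RY$ has bounded homology, with supremum $\sup Z+1$. Now use \eqref{fl} and $\depth(R)=\depth(A)+1$.
\end{proof}

\section{The $\ldep$ and $\rdep$ conditions over arbitrary local rings}\label{general}

In this section $t:=\depth(R)$. If $(X,Y)$ is a bounded pair of normalized complexes, then
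\begin{equation}\label{normdepth}
\depth_R(X\lt_RY)=-t-\delta_R(X,Y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ldepintro}]
The equivalence $(1)\iff(2)$ follows from Lemma \ref{normalize}, and $(1)\Rightarrow(4)\Rightarrow(5)$ are clear.

For $(1)\Rightarrow(3)$, let $M,N$ be bundles with $0<q_R(M,N)<\infty$. By (D5) and $(1)$,
\[q_R(M,N)=-\depth_R(M\lt_RN)\le t-\depth_R(M)-\depth_R(N)\le t.\]

For the remaining implications, suppose that $(1)$ fails. By Lemma \ref{normalize} there is a bounded pair $(X,Y)$ of normalized complexes with $\delta:=\delta_R(X,Y)>0$.

We first show that $(3)$ fails. The bundles $C_0(X)$ and $C_0(Y)$ have depth zero. Applying Lemma \ref{truncate} to each argument in turn and using \eqref{normdepth}, we obtain
\[\depth_R(C_0(X)\lt_RC_0(Y))=-t-\delta.\]
By (D5), $q_R(C_0(X),C_0(Y))=t+\delta>t$.

Now suppose also that $t>0$. We show that $(5)$ fails. Set $N:=C_t(Y)$ and $M:=C_\delta(X)$. By Lemma \ref{truncate}, $\depth_R(N)=t$ and $\depth_R(M)\ge\min\{\delta,t\}>0$. Since $(-t-\delta)+t\le\depth_R(X)$, the same lemma gives $\depth_R(X\lt_RN)=-\delta$. Since $-\delta+\delta\le\depth_R(N)$, it then gives $\depth_R(M\lt_RN)=0$. By (D5), the bundles $M$ and $N$ are Tor-independent, and so $\depth_R(M\otimes_RN)=0$.
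\end{proof}

\begin{proof}[Proof of Theorem \ref{rdepintro}]
Again $(1)\iff(2)$ follows from Lemma \ref{normalize}, and $(1)\Rightarrow(3)\Rightarrow(4)$ are clear.

Suppose that $t>0$ and that $(1)$ fails. By Lemma \ref{normalize} and \eqref{normdepth}, there is a bounded pair $(X,Y)$ of normalized complexes with $\depth_R(X\lt_RY)\ge1-t$. Set $N:=C_0(Y)$ and $M:=C_{t-1}(X)$. By Lemma \ref{truncate}, these are bundles of depth $0$ and $t-1$ respectively, so they are nonzero. The same lemma gives
\[\depth_R(X\lt_RN)\ge\min\{1-t,0\}=1-t,\]
and then $\depth_R(M\lt_RN)\ge0$. By (D5), $M$ and $N$ are Tor-independent. Their depths add up to $t-1$, so $(4)$ fails.
\end{proof}

\begin{cor}\label{consequences}
Let $R$ be a local ring of positive depth.
\begin{enumerate}
\item[$(1)$] If $R$ satisfies $\ldep$, then $R$ satisfies $\uac$ with $b_R=\depth(R)$.
\item[$(2)$] If $R$ satisfies $\rdep$, then $R$ satisfies $\ubc$.
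\item[$(3)$] Each of $\ldep$ and $\rdep$ holds for $R$ if and only if it holds for $\widehat R$.
\end{enumerate}
\end{cor}

\begin{proof}
For $(1)$ and $(2)$, apply condition $(2)$ of Theorems \ref{ldepintro} and \ref{rdepintro} to modules. The bound in $(1)$ is attained by the pair $(R/(\underline x),R)$, where $\underline x$ is a maximal regular sequence.

For any local ring, each derived condition holds for $R$ if and only if it holds for $\widehat R$ \cite[Corollaries 4.3 and 5.3]{KLS}. So $(3)$ follows from the two theorems.
\end{proof}

\section{Numerical semigroup rings}\label{curves}

Throughout this section, $k$ is a field containing an element $\alpha\ne0$ of infinite multiplicative order. Such an element exists precisely when $k$ is not algebraic over a finite field.

\subsection{Three Artinian reductions}

We describe the semigroups by their Ap\'ery sets. Let $W\subseteq\N$ contain $0$ and exactly one element of each residue class modulo $m$. Suppose that
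\begin{equation}\label{apery}
w+w'\ge w''\quad\text{whenever $w,w',w''\in W$ and $w+w'\equiv w''\pmod m$.}
\end{equation}
Then $H:=W+m\N$ is a numerical semigroup. The algebra $k[\![H]\!]/(s^m)=k[H]/(s^m)$, where $s$ is the parameter, has basis $\{s^w\mid w\in W\}$. The product $s^ws^{w'}$ is $s^{w+w'}$ if equality holds in \eqref{apery}, and is zero otherwise.

We specify $W$ by writing its element in the class $0\le r<m$ as $mh_r+r$. For $m=8$ we take
\[
\begin{array}{c|cccccccc}
r&0&1&2&3&4&5&6&7\\\hline
h_r&0&2&3&3&5&6&3&5\\
\text{name}&1&b&d&c&bc&cd&a&ab
\end{array}
\]
and for $m=18$ we take
\[
\begin{array}{c|ccccccccc}
r&0&1&2&3&4&5&6&7&8\\\hline
h_r&0&4&7&11&6&10&6&6&10\\
\text{name}&1&b&e_1&be_1&a&ab&z&c&bc
\end{array}
\]
\[
\begin{array}{c|ccccccccc}
r&9&10&11&12&13&14&15&16&17\\\hline
h_r&6&6&7&11&12&7&11&12&12\\
\text{name}&y&d&e_2&be_2&u&e_3&be_3&v&cd
\end{array}
\]
The last row of each table names the corresponding basis element.

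\begin{lem}\label{reductions}
Both sets satisfy \eqref{apery}, and they define the semigroups $H_8$ and $H_{18}$. The algebras $A_8:=k[H_8]/(s^8)$ and $A_{18}:=k[H_{18}]/(s^{18})$ admit standard gradings that vanish in degrees $\ge3$, as follows.
\begin{enumerate}
\item[$(1)$] In $A_8$, the elements $a,b,c,d$ form a basis in degree one. Their only nonzero products are $ab$, $bc$ and $cd$, and these form a basis in degree two.
\item[$(2)$] In $A_{18}$, the elements $a,b,c,d,y,z,e_1,e_2,e_3$ form a basis in degree one. Their only nonzero products are
\[ab,\quad bc,\quad cd,\quad be_1,\quad be_2,\quad be_3,\quad u=ay=cz,\quad v=cy=dz,\]
and these form a basis in degree two.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r,r'$ be nonzero residues. The inequality \eqref{apery} for this pair is strict whenever $h_r+h_{r'}$ exceeds every entry $h$ of the table. So only a few cases need to be checked.

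For $m=18$, these are the cases where $(h_r,h_{r'})$ is, up to order, one of the following.
\begin{itemize}
\item $(4,4)$: here $r+r'=2$ and $h_2=7<8$, so the inequality is strict.
\item $(4,6)$: here $r'=4,6,7,9,10$, and $h_{r'+1}=10,6,10,6,7$ respectively. The inequality holds, with equality exactly for $ab$ and $bc$.
\item $(4,7)$: here $r'=2,11,14$ and $h_{r'+1}=11$, so equality holds. This gives the products $be_i$.
\item $(6,6)$: the inequality holds because every $h$ is at most $12$. Equality means that the integer $r+r'$ is $13$, $16$ or $17$. With $r,r'\in\{4,6,7,9,10\}$, the solutions are $13=4+9=6+7$, $16=7+9=6+10$ and $17=7+10$.
\end{itemize}

For $m=8$, the cases are $(2,2)$, $(2,3)$ and $(3,3)$. The first is strict, since $h_2=3<4$. In the second, $r'=2,3,6$ and $h_{r'+1}=3,5,5$, so equality holds exactly for $bc$ and $ab$. In the third, the inequality holds, with equality only for $r+r'=5$, which gives $cd$.

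This determines the multiplication tables. Each semigroup is generated by $m$ and the exponents of the basis elements of degree one, and these are the generators listed in Theorem \ref{curveintro}.
\end{proof}

The third semigroup is a numerical duplication of $H_8$ in the sense of D'Anna-Strazzanti \cite{DS13}.

\begin{lem}\label{gorreduction}
The algebra $A_{16}:=k[H_{16}]/(s^{16})$ is the trivial extension $A_8\ltimes\Hom_k(A_8,k)$. In particular, it is Gorenstein.
\end{lem}

\begin{proof}
Let $W=\{0,17,26,27,30,44,47,53\}$ be the set used for $H_8$. The set $W':=2W\cup(161-2W)$ meets each class modulo $16$ exactly once. We check \eqref{apery} for $W'$.

For two even elements it is inherited from $W$. The sum of two odd elements is at least $110$, which exceeds every element of $2W$, so the inequality is strict. Finally, let $w,w'\in W$, and let $w''\in W$ be congruent to $w-w'$ modulo $8$. Then $w'+w''\ge w$, so
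\[(161-2w)+2w'\ge161-2w'',\]
with equality exactly when $w=w'+w''$.

Thus the even elements of $W'$ span a copy of $A_8$. The odd elements span a square-zero ideal, which is isomorphic to $\Hom_k(A_8,k)$ by sending $s^{161-2w}$ to the functional dual to $s^w$. This module is generated by the elements with $w=53,47,44$, that is, by $s^{55},s^{67},s^{73}$. Hence $W'+16\N=H_{16}$.
\end{proof}

\subsection{A complex of $2\times2$ matrices}

Let $A$ be $A_8$ or $A_{18}$, and write $A^{(j)}$ for its component of degree $j$. For $i\in\Z$, put $\varepsilon:=(-1)^i$ and
\[\partial_i:=\begin{pmatrix}b+\varepsilon c&\alpha^id\\ \varepsilon\alpha a&b+\varepsilon\alpha c\end{pmatrix}.\]
The only nonzero products among $a,b,c,d$ are $ab,bc,cd$. So the diagonal entries of $\partial_i\partial_{i+1}$ vanish, and its other two entries are
\[\varepsilon\alpha^{i+1}cd-\varepsilon\alpha^{i+1}cd=0\qquad\text{and}\qquad\varepsilon\alpha ab-\varepsilon\alpha ab=0.\]
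We obtain a complex $T$ with $T_i:=A^{\oplus2}$ and differentials $\partial_i\colon T_i\to T_{i-1}$. Set $T^*:=\Hom_A(T,A)$.

Call a $2\times2$ matrix of linear forms \emph{regular} if it induces a surjection $(A^{(1)})^{\oplus2}\to(A^{(2)})^{\oplus2}$.

\begin{lem}\label{regular}
Over $A_8$, the matrices $\partial_i$ and their transposes $\partial_i^{\mathsf T}$ are regular for all $i$. Over $A_{18}$, each of $\partial_i$ and $\partial_i^{\mathsf T}$ is regular if and only if $i\ne0$.
\end{lem}

\begin{proof}
Write $\partial_i=Ib+Pa+Cc+Dd$, where
\[P=\begin{pmatrix}0&0\\ \varepsilon\alpha&0\end{pmatrix},\qquad C=\begin{pmatrix}\varepsilon&0\\0&\varepsilon\alpha\end{pmatrix},\qquad D=\begin{pmatrix}0&\alpha^i\\0&0\end{pmatrix}.\]
Let $\xi=\sum_g\xi_gg$, where $g$ runs over the basis of $A^{(1)}$ and $\xi_g\in k^2$. Over $A_{18}$ we have
\begin{align*}
\partial_i\xi={}&(\xi_a+P\xi_b)\,ab+(\xi_c+C\xi_b)\,bc+(C\xi_d+D\xi_c)\,cd\\
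&+\textstyle\sum_{l=1}^3\xi_{e_l}\,be_l+(P\xi_y+C\xi_z)\,u+(C\xi_y+D\xi_z)\,v.
\end{align*}
Over $A_8$ only the first line is present. The same formula holds for $\partial_i^{\mathsf T}$, with $P$ and $D$ transposed.

Since $C$ is invertible, the coefficients of $ab$, $bc$, $cd$ and the $be_l$ can be prescribed freely by choosing $\xi_a,\xi_c,\xi_d$ and the $\xi_{e_l}$. This proves the assertion for $A_8$.

Over $A_{18}$, it follows that $\partial_i$ is regular if and only if $\left(\begin{smallmatrix}P&C\\C&D\end{smallmatrix}\right)$ is invertible, that is, if and only if $C-DC^{-1}P$ is invertible. The same holds for $\partial_i^{\mathsf T}$ with the transposed matrices. We compute
\[C-DC^{-1}P=\begin{pmatrix}\varepsilon-\alpha^i&0\\0&\varepsilon\alpha\end{pmatrix},\qquad C-D^{\mathsf T}C^{-1}P^{\mathsf T}=\begin{pmatrix}\varepsilon&0\\0&\alpha(\varepsilon-\alpha^i)\end{pmatrix}.\]
Each of these is singular exactly when $(-\alpha)^i=1$, which means $i=0$.
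\end{proof}

\begin{prop}\label{homology}
Over $A_8$, both $T$ and $T^*$ are exact. Over $A_{18}$, each of $H_i(T)$ and $H^i(T^*)$ is nonzero if and only if $i\in\{-1,0\}$.
\end{prop}

\begin{proof}
The coefficient of $b$ in $\partial_i$ is the identity matrix, so $\partial_i$ is injective on $(A^{(0)})^{\oplus2}$. Hence $H_i(T)$ vanishes in degree zero, and the boundaries of degree one form a space of dimension $2$.

We have $\dim_kA^{(1)}=\dim_kA^{(2)}+1$. So the cycles of degree one in $T_i$ form a space of dimension at least $2$, with equality if and only if $\partial_i$ is regular. In degree two every element is a cycle, and all of them are boundaries if and only if $\partial_{i+1}$ is regular.

Thus $H_i(T)=0$ if and only if $\partial_i$ and $\partial_{i+1}$ are both regular. The same argument applies to $T^*$. Now use Lemma \ref{regular}.
\end{proof}

Over $A_{16}$ we write $T$ for the complex obtained from the one over $A_8$ by extending scalars. By Lemma \ref{gorreduction}, it is isomorphic over $A_8$ to $T\oplus\Hom_k(T^*,k)$, so it is exact. Thus, over each of the three algebras, $T_{\ge0}$ is a free resolution of
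\[M:=\coker(\partial_1).\]

\begin{prop}\label{defects}
Let $A$ be one of $A_8$, $A_{16}$, $A_{18}$, and let $j\ge1$.
\begin{enumerate}
\item[$(1)$] There is a module $N_j$ of length two with $q_A(M,N_j)=j$. Hence $\delta_A(M,N_j)=j$.
\item[$(2)$] If $A=A_{18}$, there is a module $N$ of length two with $\delta_A(T_{\ge-j},N)=-j$.
\end{enumerate}
\end{prop}

\begin{proof}
Every linear form on $A^{(1)}$ defines an algebra map from $A_8$ or $A_{18}$ to $k[\tau]/(\tau^2)$. For $A_{16}$ we compose with the projection onto $A_8$. Such a map sends $\partial_i$ to $\tau\Delta_i$ for a scalar matrix $\Delta_i$, and
\[H_i(T\otimes_Ak[\tau]/(\tau^2))\cong\ker(\Delta_i)\oplus\coker(\Delta_{i+1}).\]

For $(1)$, put $\mu:=\alpha^{-1}(-\alpha)^{-j}$. Let $N_j$ be $k[\tau]/(\tau^2)$, where $a$ and $b$ act as $\tau$, the element $d$ acts as $\mu\tau$, and the other generators act as zero. Then
\[\det\Delta_i=1-(-\alpha)^i\alpha\mu=1-(-\alpha)^{i-j},\]
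which vanishes only for $i=j$. So $q_A(M,N_j)=j$, and \eqref{fl} gives the value of $\delta_A$.

For $(2)$, let $N$ be $k[\tau]/(\tau^2)$, where $b$ acts as $\tau$ and the other generators act as zero. Every $\Delta_i$ is then the identity, so $T_{\ge-j}\otimes_AN$ has nonzero homology exactly in degree $-j$. On the other hand, $T_{\ge-j}$ lies in $\mathsf D(A)$ and $\sup T_{\ge-j}=0$ by Proposition \ref{homology}. Since $T_{\ge-j}$ is a bounded below complex of free modules, it computes the derived tensor product, and \eqref{fl} gives the claim.
\end{proof}

\begin{prop}\label{summand}
Over $A=A_{18}$, we have $\Ext^{>0}_A(M,A)=0$, and $k$ is a direct summand of $M^*:=\Hom_A(M,A)$.
\end{prop}

\begin{proof}
The vanishing follows from Proposition \ref{homology}. The module $M^*$ is the kernel of $\partial_1^{\mathsf T}$, and it is zero in degree zero. Since $\partial_1^{\mathsf T}$ is regular, the component of $M^*$ of degree one has dimension $2$, and so it is spanned by the columns of $\partial_0^{\mathsf T}$. The component of degree two is all of $(A^{(2)})^{\oplus2}$.

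Let $\n$ be the maximal ideal of $A$. Then $\n M^*=\partial_0^{\mathsf T}\big((A^{(1)})^{\oplus2}\big)$. This is a proper subspace of $(A^{(2)})^{\oplus2}$, because $\partial_0^{\mathsf T}$ is not regular. So $M^*$ has a socle element outside $\n M^*$, and such an element spans a direct summand isomorphic to $k$.
\end{proof}

\subsection{Passing to the curves}

\begin{proof}[Proof of Theorem \ref{curveintro}]
Let $m\in\{8,16,18\}$. Let $R$ be either $k[\![H_m]\!]$ or the localization of $k[H_m]$ at its homogeneous maximal ideal. Then $R$ is a one-dimensional local domain with $R/(s^m)=A:=A_m$. If $m=16$, it is Gorenstein by Lemma \ref{gorreduction}.

By Proposition \ref{defects}(1) and Lemma \ref{lift}, for every $j\ge1$ we have $\delta_R(M,N_j)=j$ and
\[b_R(M,N_j^\vee)=q_R(M,N_j)=j+1.\]
So $R$ fails $\uac$ and derived $\ldep$. By Theorem \ref{ldepintro} it fails $\ldep$. This proves $(2)$.

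Now let $m=18$. By Proposition \ref{defects}(2) and Lemma \ref{lift}, $\delta_R$ also takes every negative value, and it takes the value $0$ on the pair $(A,A)$. In particular, $R$ fails $\rdep$ by Theorem \ref{rdepintro}.

It remains to treat $\tr$. Choose an exact sequence of $R$-modules
\[0\to L\to R^{\oplus2}\to M\to0.\]
By Rees's lemma \cite[Lemma 3.1.16]{BH93}, $\Ext^{i+1}_R(M,R)\cong\Ext^i_A(M,A)$ for $i\ge0$. Proposition \ref{summand} therefore gives $\Ext^{>0}_R(L,R)=0$. Dualizing the sequence gives an exact sequence
\[0\to R^{\oplus2}\to\Hom_R(L,R)\to M^*\to0.\]
Suppose that $L$ is totally reflexive. Then $\Ext^i_R(M^*,R)=0$ for $i\ge2$. Since $k$ is a direct summand of $M^*$, we get $\Ext^i_R(k,R)=0$ for $i\ge2$, and so $R$ is Gorenstein. This is impossible, because the socle of $A$ contains the $8$-dimensional space $A^{(2)}$. Hence $R$ fails $\tr$.
\end{proof}

\begin{remark}
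The proofs in Section \ref{general} turn these pairs into explicit modules. Over each of the three curves they give Tor-independent torsion-free modules whose tensor product has nonzero torsion. Over $k[\![H_{18}]\!]$ they also give two Tor-independent modules of depth zero.
\end{remark}

\section{The condition on MCM modules}\label{mcm}

In this section $k$ has characteristic zero. We set
\[A:=k[x_1,x_2]/(x_1,x_2)^2,\qquad A':=k[y_1,y_2]/(y_1,y_2)^2,\qquad B:=A\otimes_kA'.\]
The algebra $B$ has Hilbert series $1+4t+4t^2$ and is not Gorenstein. Let $\n$ be its maximal ideal. We need two properties of $B$.

\begin{lem}\label{resonance}
There are $B$-modules $M$ and $N$ with $q_B(M,N)=1$.
\end{lem}

\begin{proof}
Let $M$ be the free $A'$-module with basis $e_1,e_2$. Let $x_i$ act $A'$-linearly by
\[x_ie_i:=\tfrac12(y_1e_1+y_2e_2),\qquad x_ie_l:=0\quad(l\ne i).\]
All products $x_ix_l$ act as zero, so $M$ is a $B$-module. Let $N$ be $A$, with $y_i$ acting as $x_i$.

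Put $U:=kx_1\oplus kx_2$ and $V_i:=U^{\otimes i}\otimes_k(ke_1\oplus ke_2)$. The normalized bar resolution of $M$ over $A$ has terms
\[F_i:=A\otimes_kU^{\otimes i}\otimes_kM\cong B\otimes_kV_i.\]
Because $U^2=0$, its differential is
\[1\otimes w_1\otimes\dots\otimes w_i\otimes f\mapsto w_1\otimes w_2\otimes\dots\otimes w_i\otimes f+(-1)^i\,1\otimes w_1\otimes\dots\otimes w_{i-1}\otimes w_if.\]
This map is $A'$-linear, so $F$ is a free resolution of $M$ over $B$.

Since $N=k\oplus U$, we have $N\otimes_BF_i=V_i\oplus V_{i+1}$. The differential kills the second summand. It maps the first summand to the second summand $V_i$ of $N\otimes_BF_{i-1}$ by
\[\varphi_i:=1+\tfrac12(-1)^i\,\iota\pi.\]
Here $\pi\colon V_i\to U^{\otimes(i-1)}$ and $\iota\colon U^{\otimes(i-1)}\to V_i$ are given by
\[\pi(w\otimes x_l\otimes e_{l'})=\begin{cases}w&l=l',\\0&l\ne l',\end{cases}\qquad\iota(w)=x_1\otimes w\otimes e_1+x_2\otimes w\otimes e_2.\]
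Thus $\Tor^B_i(M,N)\cong\ker(\varphi_i)\oplus\coker(\varphi_{i+1})$ for $i\ge1$.

The maps $\iota\pi$ and $\pi\iota$ have the same nonzero eigenvalues. For $i=1$, the map $\pi\iota$ is multiplication by $2$, so $\varphi_1$ is singular. For $i\ge2$, we have $\pi\iota(w\otimes x_l)=x_l\otimes w$, so $\pi\iota$ is a cyclic permutation of the tensor factors. Its eigenvalues are roots of unity, and so they differ from $\pm2$. Hence $\varphi_i$ is invertible for $i\ge2$, and $q_B(M,N)=1$.
\end{proof}

The next lemma is a special case of results of Lescot \cite{Les85} and Huneke-\c{S}ega-Vraciu \cite{HSV04} on rings with radical cube zero. We include a direct proof.

\begin{lem}\label{free}
If $L$ is a $B$-module with $\Ext^i_B(L,B)=0$ for $i\gg0$, then $L$ is free.
\end{lem}

\begin{proof}
Suppose that $L$ is not free. Let $F$ be its minimal free resolution, with Betti numbers $\beta_i>0$ and syzygies $\Omega^i\subseteq\n F_{i-1}$.

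For $i\ge1$ we have $\n^2\Omega^i=0$, and hence $\n^2F_{i-1}\subseteq\Omega^i$ for $i\ge2$. Since $B$ is not Gorenstein, $k$ is not a direct summand of any $\Omega^i$. So the socle of $\Omega^i$ lies in $\n\Omega^i$, and it follows that $\n\Omega^i=\n^2F_{i-1}$ for $i\ge2$. Thus $\Omega^i$ has length $\beta_i+4\beta_{i-1}$. The lengths of $\Omega^i$ and $\Omega^{i+1}$ add up to $9\beta_i$, which gives
\[\beta_{i+1}=4\beta_i-4\beta_{i-1}\qquad(i\ge2).\]
The characteristic polynomial of this recursion is $(t-2)^2$, so $\beta_{i+1}/\beta_i$ tends to $2$.

On the other hand, $F^*:=\Hom_B(F,B)$ is exact in high degrees. For $i\gg0$, the submodule $\n^2F_{i+1}^*$ therefore lies in the image of $F_i^*$. This image is a quotient of $F_i^*/\n^2F_i^*$. Comparing lengths gives $4\beta_{i+1}\le5\beta_i$ for $i\gg0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mcmintro}]
Set $S:=B[\![z]\!]$. By Lech's theorem \cite[Theorem 1]{Le86}, a complete local ring of positive depth that contains a field is the completion of a local domain. Choose a local domain $R$ with $\widehat R\cong S$. It has dimension one.

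Let $M,N$ be as in Lemma \ref{resonance}. Then $b_B(M,N^\vee)=1$. So $M\otimes_BS$ and $N^\vee\otimes_BS$ are MCM $S$-modules with $b_S(M\otimes_BS,N^\vee\otimes_BS)=1$, and $S$ fails $(*)$. By Lemma \ref{lift} we also have $\delta_S(M,N)=1$. Hence $S$ fails $\ldep$ by Theorem \ref{ldepintro}, and so does $R$ by Corollary \ref{consequences}(3).

We now show that $R$ satisfies $(*)$. Let $E$ and $G$ be nonzero MCM $R$-modules with $b_R(E,G)<\infty$. It is enough to prove that $E$ is free.

The element $z$ is regular on $\widehat E$ and on $\widehat G$. Set $L:=\widehat E/z\widehat E$. For $i\gg0$ we have
\[\Ext^i_S(L\otimes_BS,\widehat G/z\widehat G)\cong\Ext^i_B(L,\widehat G/z\widehat G)\cong\Ext^i_S(\widehat E,\widehat G/z\widehat G)=0.\]
By Nakayama's lemma, $\Ext^i_S(L\otimes_BS,\widehat G)=0$ for $i\gg0$.

Let $\p:=\n S$ be the minimal prime of $S$. Since $R\to S$ is flat and $R$ is a domain, $\p\cap R=0$. So $R\to S_\p$ factors through the fraction field of $R$. As $G$ is nonzero and torsion-free, $\widehat G_\p$ is a nonzero free $S_\p$-module. Localizing at $\p$, we obtain
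\[\Ext^i_B(L,B)\otimes_BS_\p=0\qquad\text{for $i\gg0$}.\]
The map $B\to S_\p$ is faithfully flat, so $L$ is free over $B$ by Lemma \ref{free}. Hence $\widehat E$ is free over $S$, and $E$ is free over $R$.
\end{proof}

\section{Questions}\label{questions}

Every ring in this paper that fails $\rdep$ also fails $\ldep$, so our examples do not bear on \cite[Question 7.2(1)]{KLS}. By Theorems \ref{ldepintro} and \ref{rdepintro}, that question has the following form over an arbitrary local ring.

\begin{quest}
Let $R$ have positive depth $t$. Suppose that $q_R(M,N)\le t$ for all bundles $M,N$ with $q_R(M,N)<\infty$. Must nonzero Tor-independent bundles satisfy $\depth_R(M)+\depth_R(N)\ge t$?
\end{quest}

Corollary \ref{consequences}(1) gives one half of the comparison between $\ldep$ and $\uac$ for rings that are not CM. For the other half one would like to replace the complex $Y$ in Theorem \ref{ldepintro}(2) by a module. Over a CM ring this can be done using finitely generated modules of finite injective dimension, but no nonzero such modules exist over other rings.

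\begin{quest}
Let $R$ be a local ring that is not CM. Does $b_R=\depth(R)$ imply derived $\ldep$?
\end{quest}

Some restriction on the field is needed in Theorem \ref{curveintro}(1). Indeed, Lyle has shown that a local ring with $\m^3=0$ and finite residue field satisfies $\tr$ \cite[Theorem 1.3]{Ly26}, and this applies to $A_{18}$ when $k$ is finite.

\begin{quest}
Is there a numerical semigroup $H$ such that $k[\![H]\!]$ fails $\tr$ for every field $k$?
\end{quest}

\end{document}
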